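\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Characterization of the spectral data\\ of the matrix quadratic differential pencil}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We give necessary and sufficient conditions for the solvability of the inverse spectral problem for a quadratic pencil of matrix Sturm--Liouville operators on a finite interval. No self-adjointness is assumed, the Weyl matrix may have infinitely many multiple poles, and the potential may be a distribution. The pencil is recovered from one linear integral equation, which is uniquely solvable at every point of the interval. The admissible data are open and dense among all data with the correct asymptotics, and the pencil depends on them in a locally Lipschitz way.

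\section{Introduction}

Let $L$ denote the boundary value problem
\begin{gather}
Y''+(\rho^2I+2i\rho Q_1(x)+Q_0(x))Y=0,\qquad 0<x<\pi,\label{eqv}\\
U(Y):=Y^{[1]}(0)+i\rho h_1Y(0)=0,\qquad V(Y):=Y^{[1]}(\pi)+(i\rho H_1+H)Y(\pi)=0.\label{BC}
\end{gather}
The unknown $Y$ is a column of height $m$, and all coefficients are complex $m\times m$ matrices. We write $Q_0=\sigma'$, put $Y^{[1]}=Y'+\sigma Y$, and understand \eqref{eqv} as the system
\begin{equation}\label{sys}
Y'=-\sigma Y+Y^{[1]},\qquad (Y^{[1]})'=-(\rho^2I+2i\rho Q_1+\sigma^2)Y+\sigma Y^{[1]}.
\end{equation}
Let $X$ be one of the spaces $L_2$ or $W_p^1$, $1\le p<\infty$. We say that $L\in\mathcal L_X$ if $Q_1,\sigma\in X[0,\pi]$ and
\begin{enumerate}
\item[(I)] the four matrices $I\pm h_1$, $I\pm H_1$ are invertible.
\end{enumerate}
For $X=W_1^1$, the choice $\sigma=h_0+\int_0^xQ_0$, $H=H_0-\sigma(\pi)$ gives exactly the equation and the boundary conditions of Bondarenko \cite{B16}. That paper requires in addition that
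\begin{enumerate}
\item[(II)] $Q_1,h_1,H_1$ are anti-Hermitian and $\sigma,H$ are Hermitian.
\end{enumerate}
We do not assume (II).

For $m=1$, solvability conditions for the inverse problem were found by Gasymov and Guseinov \cite{GG} and by Hryniv and Pronska \cite{HP}, for real coefficients under a positivity assumption. Buterin and Yurko \cite{BY} gave a reconstruction procedure for complex coefficients. Bondarenko and Gaidel \cite{BG} added sufficient conditions of solvability and local stability. For matrix equations with $Q_1=0$, the self-adjoint spectral data are described in \cite{CK,MT,B19}. The non-self-adjoint description in \cite{B19} assumes simple poles, bounded residues, and diagonalizability of a matrix in the asymptotics.

For matrix pencils, uniqueness was proved in \cite{B13}, and the half-line was treated in \cite{BF}. The closest work is \cite{B16}. Under (II), it establishes asymptotic properties of the spectral data and derives a main equation. That equation degenerates at the zeros of a determinant involving the unknown $Q_1$, so the interval has to be covered in several steps, each with a new model pencil. The case of infinitely many multiple poles is left aside there. To our knowledge, necessary and sufficient conditions on a finite interval were known neither for matrix pencils, even under (II), nor for scalar pencils with complex coefficients.

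Let $\vv$, $S$, $\Phi$ be the matrix solutions of \eqref{eqv} with
\[
\vv(0,\rho)=U(S)=U(\Phi)=I,\qquad U(\vv)=S(0,\rho)=V(\Phi)=0.
\]
The \emph{Weyl matrix} is $M(\rho)=\Phi(0,\rho)$, so that $\Phi=S+\vv M$ and $M=-V(\vv)^{-1}V(S)$. The \emph{spectral data} are the poles of $M$ together with its principal parts.

\medskip
{\bf Inverse Problem 1.} Find $Q_1,\sigma,h_1,H_1,H$ from the spectral data.
\medskip

Denote by $l_X$ the space of sequences $\{\int_0^{2\pi}g(t)e^{int}dt\}_{|n|\ge N}$ with $g\in X[0,2\pi]$. Thus $l_X=l_2$ for $X=L_2$. For $X=W_2^1$ it consists of the sequences $(c+\varkappa_n)/n$ with $\{\varkappa_n\}\in l_2$. We impose three conditions on a meromorphic matrix function $M$.

\medskip
{\bf (A)} For some $N\ge1$,
\begin{gather}
M(\rho)=B_1(\rho I-T)^{-1}B_2+\sum_{|n|\ge N}(\rho I-\Lambda_n)^{-1}\al_n,\label{reprM}\\
\Lambda_n=nI+\om+\eta_n,\qquad \al_n=\frac{\kappa+\xi_n}{\pi n},\qquad \{\eta_n\},\{\xi_n\}\in l_X,\label{asympt}\\
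B_1B_2+\sum_{|n|\ge N}\frac{\xi_n}{\pi n}=ih_1\kappa,\qquad \kappa:=(I-h_1^2)^{-1}.\label{trace}
\end{gather}
Here $T$ is a square matrix of size $2Nm$, the matrices $B_1,B_2$ are rectangular, $\om$ and $h_1$ are $m\times m$ matrices, and $\det(I\pm h_1)\ne0$.

\medskip
{\bf (E)} If $\ga(\rho)=O(e^{\pi|\im\rho|})$ is an entire row and $\ga M$ is entire, then $\ga\equiv0$. The same holds for columns $\ga$ and the product $M\ga$.

\medskip
{\bf (M)} Put
\begin{equation}\label{defF}
F(t):=i\sum\Res_\rho e^{i\rho t}M(\rho)=iB_1e^{iTt}B_2+i\sum_{|n|\ge N}e^{i\Lambda_nt}\al_n .
\end{equation}
For every $x\in(0,\pi]$ and for both signs, the only rows $d\in\mathbb C^m$, $k\in L_2(-x,x)$ satisfying
\begin{equation}\label{homo}
d\,F(s\pm x)+\int_{-x}^xk(t)F(s+t)\,dt=0,\qquad |s|<x,
\end{equation}
are $d=0$, $k=0$.

\begin{thm}\label{thm:char}
A meromorphic $m\times m$ matrix function is the Weyl matrix of a pencil $L\in\mathcal L_X$ if and only if it satisfies {\rm(A)}, {\rm(E)} and {\rm(M)}. This pencil is unique.
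\end{thm}

By \eqref{reprM}, the Weyl matrix is the sum of its principal parts, so Theorem~\ref{thm:char} characterizes the spectral data. For a given pencil, the $n$-th term of \eqref{reprM} can be taken to collect the principal parts at a group of $m$ neighbouring eigenvalues. These are the eigenvalues of $\Lambda_n$, and $\al_n$ is the sum of the residues. Nothing is required of the individual poles inside a group.

Let $P_\pm$ solve $P_\pm'=\pm Q_1P_\pm$, $P_\pm(0)=I$, and put
\[
c_1=\tfrac12(I-h_1),\qquad c_2=\tfrac12(I+h_1).
\]

\begin{thm}\label{thm:main}
Let $L\in\mathcal L_X$. For every $x\in(0,\pi]$, the \emph{main equation}
\begin{equation}\label{main}
F(s+x)+G(x)F(s-x)+\int_{-x}^xK(x,t)F(s+t)\,dt=0,\qquad |s|<x,
\end{equation}
has a unique solution $G(x)\in\mathbb C^{m\times m}$, $K(x,\cdot)\in L_2(-x,x)$. Moreover, $G=c_1^{-1}P_-^{-1}P_+c_2$ and
\begin{equation}\label{phiK}
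\vv(x,\rho)=P_-(x)c_1\Bigl(e^{i\rho x}I+G(x)e^{-i\rho x}+\int_{-x}^xK(x,t)e^{i\rho t}dt\Bigr).
\end{equation}
\end{thm}

{\bf Examples.} 1. Let $P$ be a Jordan block, $Q_1=-iP$, $Q_0=P^2$, with Neumann conditions. Then $M=(\rho I+P)^{-1}\cot\pi(\rho I+P)$, and all poles have order at least $m$. So infinitely many multiple poles do occur.

2. Condition (M) cannot be omitted, even for real scalar data (cf.\ \cite[Section 1.6.3]{FY}). The function $M=\rho^{-1}\cot\pi\rho+c\rho^{-2}$ with $c<-1/\pi$ satisfies (A) and (E). Here $F(t)=-\operatorname{sgn}t-ct$ for $|t|<2\pi$, and $d=0$, $k=1$ solves \eqref{homo} at $x=-1/c$.

3. Uniqueness fails without (I). Take $m=1$, $q\in C_0^\infty(0,\pi)$, $Q_1=-q$, $Q_0=-q'-q^2$, and the conditions $Y'(0)=0$, $Y'(\pi)=i\rho Y(\pi)$. Then $\Phi'=(i\rho+q)\Phi$, so $M=(i\rho)^{-1}$ for every $q$.

\medskip
Conditions (A) and (E) are proved to be necessary in \emph{Section 2}. \emph{Section 3} contains the proof of Theorem~\ref{thm:main} and the necessity of (M). In \emph{Section 4} we recover the pencil in one pass, without a model pencil. Sufficiency is proved in \emph{Section 5}. Condition (M) is implicit, and we do not replace it by an explicit one in general. However, it holds automatically for self-adjoint data of definite sign (\emph{Section 6}), and it holds generically (\emph{Section 7}). The latter section also treats stability.

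Several tools are borrowed. The passage to a Dirac system is that of \cite{HP}; we perform it at a complex point, which removes the need for positivity. Lemma~\ref{lem:krein} adapts Krein's method of accelerants \cite{Kr}, whose non-self-adjoint version for Dirac operators is due to Mykytyuk and Puyda \cite{MP}. Condition (E) is a two-sided form of the condition with the same name in \cite{B19}. Lemma~\ref{lem:BC} uses minimal polynomial bases in the sense of Forney \cite{Fo}.

\medskip
{\bf Notation.} We put $\la=i\rho$ and $\tau=\im\rho=-\re\la$. Scalars stand for multiples of $I$, $\dagger$ is the conjugate transpose, and $\beta$ is a sufficiently large positive constant. Series over $n$ are summed symmetrically. The space $l_X$ carries the quotient norm and contains $\{1/n\}$. If $\{b_n\},\{b_n'\}\in l_X$, then every sequence $O(|b_n||b_n'|)$ belongs to $l_X$, with the corresponding norm bound. For $X=W^1_p$ such a sequence is $O(n^{-2})$, and this follows from the Hausdorff--Young inequality. We often use the following consequence of the Phragm\'en--Lindel\"of theorem: an entire function of exponential type that is bounded for $|\tau|\ge\beta$ is constant.

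\section{Properties of spectral characteristics}

Consider the Dirac system
\begin{equation}\label{dirac}
u_1'=\la u_1+a(x)u_2,\qquad u_2'=-\la u_2+b(x)u_1 .
\end{equation}
Let $u^\vv$ and $u^S$ be its $2m\times m$ solutions with the initial values $(c_1,c_2)$ and $(\frac12I,-\frac12I)$. We first recall the transformation operators.

\begin{lem}\label{lem:trans}
If $a,b\in X[0,\pi]$, then the solution of \eqref{dirac} with $u_j(0)=d_j$ has the form
\[
u_{1,2}(x,\la)=d_{1,2}e^{\pm\la x}+\int_{-x}^xR_{1,2}(x,t)e^{\la t}dt,\qquad \sup_x\|R_j(x,\cdot)\|_{X[-x,x]}<\infty .
\]
\end{lem}

\begin{proof}
The integral form of \eqref{dirac} is satisfied if
\begin{align*}
R_1(x,t)&=\tfrac12a\bigl(\tfrac{x-t}2\bigr)d_2+\int_{(x-t)/2}^xa(y)R_2(y,t-x+y)\,dy,\\
R_2(x,t)&=\tfrac12b\bigl(\tfrac{x+t}2\bigr)d_1+\int_{(x+t)/2}^xb(y)R_1(y,t+x-y)\,dy.
\end{align*}
By Minkowski's inequality, the $n$-th successive approximation adds a term of $L_2(-x,x)$-norm at most $C^{n+1}/n!$. If $a,b\in W_p^1$, the same bound holds in the uniform norm. The $t$-derivatives then satisfy the same recursion, apart from terms produced by the lower limits. These terms are controlled by the uniform bound, so the series of derivatives converges in $L_p$.
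\end{proof}

Next we reduce \eqref{sys} to \eqref{dirac}. Fix $\la_0=i\nu\in\mathbb C$ and put $\zeta=\la-\la_0$. Suppose that an absolutely continuous matrix function $w$ satisfies
\begin{equation}\label{ric}
w'=\la_0^2-2\la_0Q_1-v^2,\qquad w(0)=-\la_0h_1,\qquad\text{where } v=w-\sigma .
\end{equation}
For $\zeta\ne0$ and $Z=\zeta^{-1}(Y^{[1]}-wY)$, system \eqref{sys} becomes
\[
Y'=vY+\zeta Z,\qquad Z'=-vZ+(\zeta+2\la_0-2Q_1)Y .
\]
Hence the substitution
\begin{equation}\label{subst}
Y=P_-u_1+P_+u_2,\qquad Y^{[1]}=wY+\zeta(P_-u_1-P_+u_2)
\end{equation}
transforms \eqref{sys} into \eqref{dirac} with
\begin{equation}\label{ab}
a=P_-^{-1}(v-Q_1+\la_0)P_+,\qquad b=P_+^{-1}(v+Q_1-\la_0)P_- .
\end{equation}
Under this substitution $\vv$ corresponds to $u^\vv$, and $\zeta S$ to $u^S$. If $Q_1,\sigma\in X$, then $a,b\in X$.

The polynomial $\det(c_1+zc_2)$ does not vanish at $z=0$ or $z=1$. Each of its roots lies on the spiral $\{e^{-2(1+i\theta)s}:s\ge0\}$ for at most countably many real $\theta$. We fix $\theta\in\mathbb R$ such that
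\begin{equation}\label{spiral}
\det(c_1+zc_2)\ne0\quad\text{for } z=e^{-2(1+i\theta)s},\ 0\le s\le\infty .
\end{equation}

\begin{lem}\label{lem:nu}
If $\la_0=r(1+i\theta)$ and $r>0$ is large, then $\vv(x,\nu)$ is invertible for all $x\in[0,\pi]$. Consequently, $w=\vv^{[1]}(\cdot,\nu)\vv(\cdot,\nu)^{-1}$ solves \eqref{ric}.
\end{lem}

\begin{proof}
The functions $y_\pm=\frac12(Y\pm Y^{[1]}/\la)$ satisfy
\[
y_\pm'=\pm\la y_\pm-\sigma y_\mp\mp\bigl(Q_1+\sigma^2/(2\la)\bigr)(y_++y_-).
\]
Without the term $\sigma^2/(2\la)$, the substitution $y_+=P_-u_1$, $y_-=P_+u_2$ gives a system \eqref{dirac} with coefficients in $L_2$. By Gronwall's inequality, the omitted term changes the solution by $O(r^{-1}e^{rx})$ at $\la=\la_0$. Lemma~\ref{lem:trans} therefore yields
\[
e^{-\la_0x}\vv(x,\nu)=P_-(x)c_1+e^{-2\la_0x}P_+(x)c_2+O(r^{-1/2})=P_-(x)(c_1+e^{-2\la_0x}c_2)+o(1)
\]
uniformly in $x$, because $P_+(0)=P_-(0)$. It remains to use \eqref{spiral}.
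\end{proof}

From \eqref{subst} and Lemma~\ref{lem:trans} we obtain, for large $\rho$,
\begin{equation}\label{estphi}
\vv,\ \rho S,\ \rho^{-1}\vv^{[1]},\ S^{[1]}=O(e^{|\tau|x}).
\end{equation}
With $A_1=(I+H_1)P_-(\pi)$ and $A_2=(I-H_1)P_+(\pi)$, we also obtain
\begin{equation}\label{Vphi}
\zeta^{-1}V(\vv)=e^{\la\pi}A_1c_1-e^{-\la\pi}A_2c_2+\eps_1,\qquad
V(S)=\tfrac12e^{\la\pi}A_1+\tfrac12e^{-\la\pi}A_2+\eps_2 .
\end{equation}
Each $\eps_j(\rho)$ has the form
\[
\int_{-\pi}^\pi R(t)e^{\la t}dt+\zeta^{-1}\Bigl(C_1e^{\la\pi}+C_2e^{-\la\pi}+\int_{-\pi}^\pi\tilde R(t)e^{\la t}dt\Bigr),\qquad R,\tilde R\in X.
\]
In particular, $\eps_j=o(e^{\pi|\tau|})$ as $\rho\to\infty$. The invertibility of $I\pm H_1$ has not been used so far.

We need a standard fact on the McMillan degree \cite[Chapter 6]{Ka}.

\smallskip
\emph{Let $\de(\rho_0)$ be the largest order of the pole at $\rho_0$ among all minors of a meromorphic matrix function. Its principal part at $\rho_0$ can be written as $B_1(\rho-T)^{-1}B_2$, where $T$ has size $\de(\rho_0)$ and the single eigenvalue $\rho_0$. No smaller $T$ will do.}

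\smallskip
Given a matrix $\om$, choose $\rho_*\in\mathbb R$ so that the lines $\re\rho\in\rho_*+\mathbb Z$ contain no eigenvalue of $\om$. Let $\mathcal D$ be the union of these lines and the set $|\tau|\ge\beta$. Its complement consists of rectangles with boundaries $\Gamma_n=n+\Gamma_0$, where $\Gamma_0$ surrounds $\rho_*+\frac12$.

\begin{lem}\label{lem:A}
The Weyl matrix of $L\in\mathcal L_X$ satisfies {\rm(A)}, with $h_1$ from \eqref{BC}.
\end{lem}

\begin{proof}
Choose $\om$ and $\rho_*$ so that $e^{2\pi i\om}=(A_1c_1)^{-1}A_2c_2$ and the spectrum of $\om$ lies inside $\Gamma_0$. The main part of $\zeta^{-1}V(\vv)$ equals $2iA_1c_1e^{i\pi\om}\sin\pi(\rho-\om)$. Since $c_1^{-1}+c_2^{-1}=4\kappa$, formulas \eqref{Vphi} give, as $\rho\to\infty$ in $\mathcal D$,
\begin{equation}\label{asM}
V(\vv)^{-1}=O(|\rho|^{-1}e^{-\pi|\tau|}),\qquad (\rho-\nu)M(\rho)=ih_1\kappa+\cot\pi(\rho-\om)\,\kappa+o(1).
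\end{equation}
By Rouch\'e's theorem, for large $N$ the function $\det V(\vv)$ has $m$ zeros inside each $\Gamma_n$, $|n|\ge N$. It has $(2N-1)m+m=2Nm$ further zeros, where the last $m$ are due to the factor $\zeta^m$.

Let $\rho=n+z$ with $z\in\Gamma_0$. The sequences $\{(-1)^n\eps_j(n+z)\}$ belong to $l_X$ and depend continuously on $z$. The remainder in \eqref{asM} is a linear function of their terms, with coefficients independent of $n$, plus a quadratic error. Therefore
\begin{equation}\label{mom}
\frac{\pi n}{2\pi i}\oint_{\Gamma_n}(\rho-n)^kM(\rho)\,d\rho=\om^k\kappa+\xi_{n}^{(k)},\qquad \{\xi^{(k)}_{n}\}\in l_X,\quad k=0,1.
\end{equation}

Every minor of $M=-V(\vv)^{-1}V(S)$ becomes entire after multiplication by $\det V(\vv)$. So $\de(\rho_0)$ does not exceed the multiplicity of $\rho_0$ as a zero of $\det V(\vv)$. The sum of the principal parts inside $\Gamma_n$ thus equals $B_{1n}(\rho-T_n)^{-1}B_{2n}$, with $T_n$ of size at most $m$. By \eqref{mom}, the matrix $\al_n:=B_{1n}B_{2n}$ is invertible if $N$ is large. Hence the size is exactly $m$ and $B_{1n}$ is invertible. The sum equals $(\rho-\Lambda_n)^{-1}\al_n$, where $\Lambda_n=B_{1n}T_nB_{1n}^{-1}$, and $\det(\rho-\Lambda_n)$ has the same zeros as $\det V(\vv)$ inside $\Gamma_n$. Now \eqref{mom} gives
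\[
\pi n\al_n=\kappa+\xi_n^{(0)},\qquad \Lambda_n-n=(\om\kappa+\xi_n^{(1)})(\kappa+\xi_n^{(0)})^{-1},
\]
and \eqref{asympt} follows. The remaining principal parts add up to $B_1(\rho-T)^{-1}B_2$, with $T$ of size at most $2Nm$. We pad these matrices with zeros if necessary.

Consider the boundaries of the squares $|\re\rho-\rho_*|\le n$, $|\tau|\le n$. On them $M=O(1/n)$, so Cauchy's formula gives \eqref{reprM}. Finally, integrate $M$ over these contours and use \eqref{asM}. The cotangent is bounded on the contours and tends to $\mp i$ as $\tau\to\pm\infty$, so its contribution tends to zero. This gives \eqref{trace}.
\end{proof}

Let $\psi$ be the solution with $\psi(\pi,\rho)=I$ and $V(\psi)=0$. The reflection $x\mapsto\pi-x$ turns $L$ into a pencil of the same class, with $-\sigma(\pi-x)-H$ in place of $\sigma(x)$. It turns $\psi$ into $\vv$ and $U(\psi)$ into $-V(\vv)$. Since $\Phi=\psi\,U(\psi)^{-1}$, estimates \eqref{estphi} and \eqref{asM} yield
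\begin{equation}\label{estPhi}
\Phi(x,\rho)=O(|\rho|^{-1}e^{-|\tau|x}),\qquad \Phi^{[1]}(x,\rho)=O(e^{-|\tau|x}),\qquad |\tau|\ge\beta .
\end{equation}

Let $\tilde L$ be the pencil with transposed coefficients. The expression $(\tilde\Phi^{[1]})^T\Phi-\tilde\Phi^T\Phi^{[1]}$ does not depend on $x$. It vanishes at $x=\pi$ and equals $M-\tilde M^T$ at $x=0$. Thus
\begin{equation}\label{transp}
\tilde M=M^T .
\end{equation}

\begin{lem}\label{lem:E}
The Weyl matrix of $L\in\mathcal L_X$ satisfies {\rm(E)}.
\end{lem}

\begin{proof}
The matrix solution with $Y(\pi)=0$, $Y^{[1]}(\pi)=I$ equals $\vv E_1+SE_2$ with entire $E_1,E_2$. Applying $V$, we get $V(\vv)^{-1}=E_1-ME_2$. So if $\ga M$ is entire, then $\ga V(\vv)^{-1}$ is entire. By \eqref{asM} it is $O(\rho^{-1})$ on $\mathcal D$, and it vanishes by the maximum principle. The statement for columns follows from \eqref{transp}.
\end{proof}

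\section{Construction of the main equation}

In the next two lemmas, $M$ is any function satisfying (A).

\begin{lem}\label{lem:F}
The function $F$ is absolutely continuous on $(-2\pi,0)$ and on $(0,2\pi)$, and $F'\in X$ on each of these intervals. The function $e^{-\beta|t|}F(t)$ has bounded variation on $\mathbb R$, and
\begin{gather}
F(+0)=-\tfrac12c_1^{-1},\qquad F(-0)=\tfrac12c_2^{-1},\qquad J:=F(+0)-F(-0)=-2\kappa,\label{jump}\\
M(\rho)=\int_0^{\pm\infty}F(t)e^{-\la t}dt,\qquad \pm\re\la\ge\beta.\label{lapl}
\end{gather}
\end{lem}

\begin{proof}
Put $b_{nk}=(\om+\eta_n)^k(\kappa+\xi_n)-\om^k\kappa$. The $l_X$-norm of $\{b_{nk}\}_n$ is at most $C^{k+1}$, and
\begin{equation}\label{Fexp}
F(t)=iB_1e^{iTt}B_2+\frac i\pi e^{i\om t}\kappa\sum_{|n|\ge N}\frac{e^{int}}n+\frac i\pi\sum_{k=0}^\infty\frac{(it)^k}{k!}\sum_{|n|\ge N}\frac{b_{nk}}ne^{int}.
\end{equation}
The last inner sum is continuous and $2\pi$-periodic, and its derivative has norm at most $C^{k+1}$ in $X[0,2\pi]$. Also $\sum_{n\ne0}e^{int}/n=i(\pi-t)$ on $(0,2\pi)$. This proves the statements on regularity and growth.

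Since $b_{n0}=\xi_n$, relation \eqref{trace} gives $F(\pm0)=-h_1\kappa\mp\kappa$, which is \eqref{jump}. After multiplication by $e^{-\beta|t|}$, the series \eqref{defF} converges in $L_2(\mathbb R)$. Increasing $\beta$, we may integrate it term by term and obtain \eqref{lapl}.
\end{proof}

For $x\in(0,\pi]$, let $\mathcal M_x$ be the space of row-valued measures $\mu=d_1\de_x+d_2\de_{-x}+k(t)\,dt$ with $k\in L_2(-x,x)$. Put
\[
\hat\mu(\la)=\int e^{\la t}d\mu(t),\qquad (\mu\star F)(s)=\int d\mu(t)F(s+t),
\]
\[
E_\mu(\la)=-\int_{-x}^xe^{-\la s}\int_{t>-s}d\mu(t)F(s+t)\,ds .
\]

\begin{lem}\label{lem:pade}
Let $\mu\in\mathcal M_x$. Then $\mu\star F=0$ on $(-x,x)$ if and only if there is an entire row $E$ of exponential type such that
\begin{equation}\label{pade}
\hat\mu M+E=O(|\rho|^{-1}e^{-|\tau|x}),\qquad |\tau|\ge\beta .
\end{equation}
In this case $E=E_\mu$.
\end{lem}

\begin{proof}
Put $g=\mu\star F$. By \eqref{lapl} and Fubini's theorem,
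\[
\hat\mu M+E_\mu=\int_x^{\pm\infty}g(s)e^{-\la s}ds,\qquad \pm\re\la\ge\beta .
\]
The function $e^{-\beta|s|}g(s)$ has bounded variation. If $g=0$ on $(-x,x)$, integration by parts gives \eqref{pade} with $E=E_\mu$.

Conversely, let \eqref{pade} hold. Then $e^{\la x}(E-E_\mu)=O(\rho^{-1})$ in both half-planes, so $E=E_\mu$. It follows that $e^{-\la x}\int_{-x}^xg(s)e^{-\la s}ds=O(\rho^{-1})$ for $\re\la\le-\beta$. For $\re\la\ge\beta$ the same bound follows by integration by parts. So this entire function vanishes, and $g=0$ on $(-x,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the necessity of {\rm(M)}]
By \eqref{subst} and Lemma~\ref{lem:trans}, $\vv(x,\cdot)=\hat\mu_x$, where
\begin{equation}\label{mux}
\mu_x=P_-(x)c_1\de_x+P_+(x)c_2\de_{-x}+R(x,t)\,dt,\qquad R(x,\cdot)\in L_2(-x,x).
\end{equation}
Since $\vv M+S=\Phi$, estimate \eqref{estPhi} and Lemma~\ref{lem:pade} show that $\mu_x\star F=0$ on $(-x,x)$. Multiplying by $(P_-c_1)^{-1}$, we get a solution of \eqref{main} for which \eqref{phiK} holds.

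Now let $\mu\in\mathcal M_x$ be any solution of $\mu\star F=0$ on $(-x,x)$. The matrix
\[
\mathcal W(x,\rho)=\begin{pmatrix}\vv&S\\ \vv^{[1]}&S^{[1]}\end{pmatrix}
\]
has determinant $1$, because the coefficient matrix of \eqref{sys} has zero trace. So $(p_1,p_2):=(\hat\mu,E_\mu)\mathcal W^{-1}$ is entire of exponential type. We have
\[
\bigl(e^{-|\tau|x}\hat\mu,\ \rho e^{|\tau|x}(\hat\mu M+E_\mu)\bigr)=(p_1,\rho p_2)
\begin{pmatrix}e^{-|\tau|x}\vv&\rho e^{|\tau|x}\Phi\\ \rho^{-1}e^{-|\tau|x}\vv^{[1]}&e^{|\tau|x}\Phi^{[1]}\end{pmatrix}.
\]
For $|\tau|\ge\beta$, the left-hand side is bounded, and the last matrix is bounded and has determinant $1$. Hence $p_1$ and $\rho p_2$ are bounded there. Thus $p_1$ is constant, $p_2=0$, and $\mu=p_1\mu_x$.

Both matrices $P_-c_1$ and $P_+c_2$ in \eqref{mux} are invertible. So if $\mu$ has no mass at one of the points $\pm x$, then $p_1=0$. This proves (M) and the uniqueness for \eqref{main}.
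\end{proof}

\begin{remark}\label{rem:fred}
The derivative of the left-hand side of \eqref{homo} equals
\[
k(-s)J+d\,F'(s\pm x)+\int_{-x}^xk(t)F'(s+t)\,dt,
\]
where $F'$ is the pointwise derivative. Hence \eqref{homo} defines Fredholm operators of index zero from $\mathbb C^m\oplus L_2(-x,x)$ to $W_2^1[-x,x]$. Condition (M) says that they have bounded inverses.
\end{remark}

\section{Algorithm for the solution}

By Theorem~\ref{thm:main}, the matrix $\Theta:=c_1Gc_2^{-1}=P_-^{-1}P_+$ is known from the main equation. It satisfies $\Theta'=2P_-^{-1}Q_1P_-\Theta$, and therefore
\begin{equation}\label{findP}
P_-'=-\tfrac12P_-\Theta'\Theta^{-1},\qquad P_-(0)=I,\qquad Q_1=-P_-'P_-^{-1}.
\end{equation}

{\bf Algorithm 1.} The spectral data of $L\in\mathcal L_X$ are given.
\begin{enumerate}
\item Form $M$ and $F$ by \eqref{reprM} and \eqref{defF}, and put $h_1=F(-0)^{-1}-I$.
\item Solve \eqref{main} for $0<x\le\pi$.
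\item Find $P_-$ and $Q_1$ from the linear problem \eqref{findP}, and then $\vv$ from \eqref{phiK}.
\item Take any $\nu$ such that $\vv(x,\nu)$ is invertible on $[0,\pi]$ (Lemma~\ref{lem:nu}). Put $v=\vv'(\cdot,\nu)\vv(\cdot,\nu)^{-1}$, find $w$ by integrating \eqref{ric}, and put $\sigma=w-v$.
\item Compute $\Phi=S+\vv M$, and find $H_1$ and $H$ from
\begin{equation}\label{findH}
i\rho H_1+H=-\Phi^{[1]}(\pi,\rho)\Phi(\pi,\rho)^{-1}.
\end{equation}
\end{enumerate}

This proves the uniqueness in Theorem~\ref{thm:char}.

\begin{remark}
Replacing $\rho$ by $-\rho$ changes the signs of $Q_1,h_1,H_1$. By uniqueness, $M$ is even if and only if these three coefficients vanish. So Theorem~\ref{thm:char}, applied to even functions, characterizes the spectral data of non-self-adjoint matrix Sturm--Liouville operators without the additional assumptions of \cite{B19}.
\end{remark}

\section{Solvability of the inverse problem}

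Let $M$ satisfy (A) and (M). Condition (E) will enter only in Lemma~\ref{lem:BC}. We extend the pointwise derivative $F'$ by zero outside $(-2\pi,2\pi)$. For a given $\la_0$, put $f=F'-\la_0F$ on $(-2\pi,2\pi)$ and $f=0$ elsewhere. Let $\theta$ satisfy \eqref{spiral}.

\begin{lem}\label{lem:K}
If $\la_0=r(1+i\theta)$ and $r$ is large, then for every $x\in(0,\pi]$ the equation
\begin{equation}\label{K}
k(-s)J+\int_{-x}^xk(t)f(s+t)\,dt=0,\qquad |s|<x,
\end{equation}
has only the zero solution in $L_2(-x,x)$.
\end{lem}

\begin{proof}
Suppose not. Then there are $\la_n=r_n(1+i\theta)$ with $r_n\to\infty$, points $x_n$, and corresponding solutions $k_n$ with $\|k_n\|_{L_1}=1$. The left-hand side of \eqref{K} equals $(\partial_s-\la_n)(k_n\star F)$. Hence
\begin{equation}\label{kn}
(k_n\star F)(s)=d_ne^{\la_n(s-x_n)},\qquad |s|\le x_n,
\end{equation}
and the rows $d_n$ are bounded. Differentiating, we get
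\[
k_n(t)=d_nJ^{-1}\la_ne^{-\la_n(t+x_n)}+l_n(t),\qquad l_n(t):=-(k_n\star F')(-t)J^{-1},\qquad |t|<x_n .
\]
The functions $k_n\star F'$ are convolutions of a fixed $L_2$-function with measures of norm one supported in $[-\pi,\pi]$. So they form a precompact set in $L_2$. Extend $l_n$ by zero and pass to a subsequence such that $x_n\to x$, $d_n\to d$, $l_n\to l$ in $L_2$, and $e^{-2\la_nx_n}\to z$. The point $z$ is one of those in \eqref{spiral}.

Let $x>0$. Then $k_n\,dt$ converges weakly to $\mu=dJ^{-1}\de_{-x}+l\,dt$. This measure is nonzero, because $d=0$ would imply $\|l\|_{L_1}=1$. For $|s|<x$, the function $t\mapsto F(s+t)$ is bounded and is continuous at $t=-x$. Passing to the limit in \eqref{kn}, we get $\mu\star F=0$ on $(-x,x)$. This contradicts (M).

Let $x=0$. Then $\|l_n\|_{L_1}\to0$, so $d\ne0$. Putting $s=x_n$ in \eqref{kn} and passing to the limit, we get $d=dJ^{-1}(1-z)F(+0)$. By \eqref{jump}, this means $d(c_1+zc_2)=0$, which contradicts \eqref{spiral}.
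\end{proof}

Fix such a $\la_0$, and let $\zeta=\la-\la_0$ as before.

\begin{lem}\label{lem:krein}
There exist $a,b\in X[0,\pi]$ such that the solutions of \eqref{dirac} satisfy
\begin{equation}\label{decay}
u^S(x,\la)+\zeta u^\vv(x,\la)M(\rho)=O(e^{-|\tau|x}),\qquad |\tau|\ge\beta,\quad x\in[0,\pi].
\end{equation}
\end{lem}

\begin{proof}
1. Up to the invertible map $k\mapsto k(-\cdot)J$, the operator in \eqref{K} is the identity plus a Hilbert--Schmidt operator. The latter is norm continuous in $x\in[0,\pi]$ as an operator in $L_2(-\pi,\pi)$. By Lemma~\ref{lem:K}, the inverses exist and are uniformly bounded. So we can define matrices $K_j(x,\cdot)\in L_2(-x,x)$ by
\begin{gather*}
K_j(x,-s)J+g_j(x,s)=0,\qquad |s|<x,\\
g_{1,2}(x,s):=c_{1,2}f(s\pm x)+\int_{-x}^xK_{1,2}(x,t)f(s+t)\,dt,\qquad s\in\mathbb R .
\end{gather*}
Put
\begin{equation}\label{defab}
a(x)=4g_1(x,x)c_1,\qquad b(x)=4g_2(x,-x)c_2 .
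\end{equation}
Here $g_1(x,x)$ and $g_2(x,-x)$ are $c_1f(2x)$ and $c_2f(-2x)$ plus bounded functions. So $a,b\in L_2$. Unique solvability of \eqref{K} for all $x$ survives small changes of $f$ in $L_2$. The functions $a,b$ and, uniformly in $x$, the functions $K_j(x,\cdot)$ and $g_j(x,\cdot)$ depend on $f$ in a locally Lipschitz way in $L_2$.

2. Put $g=\binom{g_1}{g_2}$ and $N^\pm(\la)=F(\pm0)+\int_0^{\pm2\pi}f(t)e^{-\la t}dt$. We claim that
\begin{align}
u^\vv_{1,2}&=c_{1,2}e^{\pm\la x}+\int_{-x}^xK_{1,2}(x,t)e^{\la t}dt,\label{uK}\\
u^S+u^\vv N^+&=\binom0{c_2J}e^{-\la x}+\int_x^\infty g(x,s)e^{-\la s}ds,\label{rplus}\\
u^S+u^\vv N^-&=-\binom{c_1J}0e^{\la x}-\int_{-\infty}^{-x}g(x,s)e^{-\la s}ds.\label{rminus}
\end{align}
By step 1, it is enough to prove this with $f$ replaced by a nearby function in $C_0^\infty(-2\pi,2\pi)$, the constants $F(\pm0)$ being unchanged. Then $K_j$ and $g_j$ are smooth. Since $4c_1c_2=-2J^{-1}$, definition \eqref{defab} reads
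\begin{equation}\label{bv}
2K_1(x,-x)=a(x)c_2,\qquad 2K_2(x,x)=b(x)c_1 .
\end{equation}
Differentiation and integration by parts give
\[
(\partial_x-\partial_s)g_1-ag_2=\int_{-x}^x\tilde K(x,t)f(s+t)\,dt,\qquad \tilde K:=(\partial_x+\partial_t)K_1-aK_2 .
\]
For $|s|<x$, the left-hand side equals $-\tilde K(x,-s)J$. So the rows of $\tilde K(x,\cdot)$ solve \eqref{K}, and $\tilde K=0$. The same argument applies to $g_2$. Thus, for $|t|<x$ and all $s$,
\begin{align*}
(\partial_x+\partial_t)K_1&=aK_2,& (\partial_x-\partial_t)K_2&=bK_1,\\
(\partial_x-\partial_s)g_1&=ag_2,& (\partial_x+\partial_s)g_2&=bg_1 .
\end{align*}
Together with \eqref{bv}, these equations show that the right-hand sides of \eqref{uK}--\eqref{rminus} solve \eqref{dirac}. For instance, the components $r_1,r_2$ in \eqref{rplus} satisfy
\[
r_1'=\la r_1+ar_2-(2g_1(x,x)+ac_2J)e^{-\la x}=\la r_1+ar_2,\qquad r_2'=-\la r_2+br_1 .
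\]
The values at $x=0$ agree by \eqref{jump}. This proves the claim.

Integration by parts in \eqref{lapl} gives $\zeta M-N^\pm=O(e^{-2\pi|\tau|})$ for $\pm\re\la\ge\beta$. Since $u^\vv=O(e^{|\tau|x})$, estimate \eqref{decay} follows from \eqref{rplus} and \eqref{rminus}.

3. Let $X=W_p^1$. Then $f$ is bounded, and so are $g_j$, $K_j$, $a$ and $b$. For a function $\phi$ on $[0,2\pi]$, put
\[
\mathcal I_{1,2}[\phi](x)=c_{1,2}\phi(x\pm x)+\int_{-x}^xK_{1,2}(x,t)\phi(x+t)\,dt .
\]
For $\phi(t)=e^{\la t}$ we have $\mathcal I_j[\phi]=e^{\la x}u_j^\vv$, and the first equation of \eqref{dirac} gives
\[
\mathcal I_1[\phi](x)=c_1\phi(0)+\int_0^x\bigl(2\mathcal I_1[\phi'](y)+a(y)\mathcal I_2[\phi](y)\bigr)dy .
\]
Both sides are continuous with respect to $\phi\in W_1^1[0,2\pi]$, and the exponentials span a dense subspace. So the identity holds for $\phi=f|_{(0,2\pi)}$. Hence $\frac d{dx}g_1(x,x)$ is $2c_1f'(2x)$ plus a bounded function, and $a\in W_p^1$. The second equation of \eqref{dirac} and $f|_{(-2\pi,0)}$ give $b\in W_p^1$ in the same way.
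\end{proof}

\begin{lem}\label{lem:eq}
The matrices $u_1^S(x,\la_0)$ and $u_2^S(x,\la_0)$ are invertible on $[0,\pi]$. There exist $Q_1,\sigma\in X[0,\pi]$ such that $\Phi:=S+\vv M$ satisfies \eqref{estPhi}.
\end{lem}

\begin{proof}
Suppose that $d\,u_j^S(x,\la_0)=0$ for some row $d$ and some $x>0$. Then $E=\zeta^{-1}d\,u_j^S(x,\cdot)$ is entire. By \eqref{decay}, relation \eqref{pade} holds with $\hat\mu=d\,u_j^\vv(x,\cdot)$, so $\mu\star F=0$ on $(-x,x)$. By \eqref{uK}, the measure $\mu$ has mass $dc_j$ at one endpoint and no mass at the other. Condition (M) gives $d=0$.

Thus $\Theta:=-u_1^S(\cdot,\la_0)u_2^S(\cdot,\la_0)^{-1}$ is invertible. It satisfies
\[
\Theta'=2\la_0\Theta-a+\Theta b\Theta,\qquad \Theta(0)=I .
\]
Define $P_-$ and $Q_1$ by \eqref{findP}, and put $P_+=P_-\Theta$. Then $P_\pm'=\pm Q_1P_\pm$ and
\[
2(Q_1-\la_0)=P_+bP_-^{-1}-P_-aP_+^{-1}.
\]
Put $v=\frac12(P_+bP_-^{-1}+P_-aP_+^{-1})$, define $w$ by integrating \eqref{ric}, and put $\sigma=w-v$. Then $Q_1,\sigma\in X$ and \eqref{ab} holds. So \eqref{subst} applies, and it turns \eqref{decay} into \eqref{estPhi}.
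\end{proof}

It remains to construct the boundary condition at $x=\pi$.

\begin{lem}\label{lem:BC}
If {\rm(E)} holds, then $\det\Phi(\pi,\rho)\not\equiv0$. If $\det\Phi(\pi,\rho)\not\equiv0$, then there are $H_1,H$ with $\det(I\pm H_1)\ne0$ such that $V(\Phi)=0$.
\end{lem}

\begin{proof}
1. Consider the entire function
\[
\Delta(\rho)=\det\sin\pi(\rho-\om)\,\frac{\det(\rho-T)}{\prod_{|n|<N}\det(\rho-n-\om)}\prod_{|n|\ge N}\frac{\det(\rho-\Lambda_n)}{\det(\rho-n-\om)} .
\]
On $\mathcal D$ we have $\|(\rho-n-\om)^{-1}\|\le C(1+|\rho-n|)^{-1}$. Since $\{\eta_n\}\in l_2$, the infinite product is bounded there. So for large $\rho\in\mathcal D$,
\[
\Delta(\rho)=O(|\rho|^me^{m\pi|\tau|}),\qquad M(\rho)=O(1).
\]
The order of the zero of $\Delta$ at $\rho_0$ is the total multiplicity of $\rho_0$ as an eigenvalue of $T$ and of all $\Lambda_n$. By \eqref{reprM}, it is at least $\de(\rho_0)$. Hence $\Delta$ times any minor of $M$ is entire. The $2m\times m$ matrix
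\[
\Psi(\rho):=\binom{\Phi(\pi,\rho)}{\Phi^{[1]}(\pi,\rho)}=\mathcal W(\pi,\rho)\binom{M(\rho)}I
\]
has rank $m$. Let $p$ be the product of $\Delta$ and an $m\times m$ minor of $\Psi$ containing exactly $j$ rows of $\Phi^{[1]}$. By the Cauchy--Binet formula, $p$ is entire. It is polynomially bounded on $\mathcal D$, and \eqref{estPhi} gives $p=O(|\rho|^j)$ for $|\tau|\ge\beta$. By the maximum principle,
\begin{equation}\label{deg}
p\ \text{ is a polynomial of degree at most } j .
\end{equation}

2. Assume (E). By \eqref{deg}, the ratios of the maximal minors of $\Psi$ are rational. So the column space of $\Psi$ has a rational basis, and the polynomial columns lying in this space form a free $\mathbb C[\rho]$-module of rank $m$. Let the $2m\times m$ matrix $\Pi$ be a basis of this module. It has rank $m$ at every point, since a combination of its columns vanishing at $\rho_0$ could be divided by $\rho-\rho_0$. Its maximal minors are therefore coprime. They are obtained from the polynomials $p$ by removing their common divisor. By \eqref{deg}, all maximal minors of $\tilde\Pi:=\diag(\rho I,I)\Pi$ have degree at most $m$.

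Let $n_1,\dots,n_m$ be the degrees of the columns of $\tilde\Pi$, and choose the basis with the least $\sum n_k$. The leading coefficients of these columns are linearly independent, because otherwise an elementary column operation would lower the sum. So some maximal minor has degree $\sum n_k$, and $\sum n_k\le m$.

Suppose that some $n_k=0$. The $k$-th column of $\Pi$ is then a constant vector $\binom0y\ne0$. The solution $Y$ with $Y(\pi)=0$, $Y^{[1]}(\pi)=y$ equals $\Phi\ga$, where $\ga=U(Y)\not\equiv0$. Both $\ga$ and $M\ga=Y(0)$ are entire. In the variables \eqref{subst}, we have $u(\pi)=O(\zeta^{-1})$ and $\ga=2\zeta(c_2u_1(0)-c_1u_2(0))$. Gronwall's inequality gives $\ga=O(e^{\pi|\tau|})$, contrary to (E).

Hence all $n_k=1$, and the upper block of $\Pi$ is a constant matrix $\Pi_0$. Suppose that $d\,\Pi_0=0$ for a row $d\ne0$. Then $d\,\Phi(\pi,\cdot)=0$. The row $\ga=d\,\vv(\pi,\cdot)$ is nonzero by \eqref{mux} and is $O(e^{\pi|\tau|})$, while $\ga M=-d\,S(\pi,\cdot)$ is entire. This again contradicts (E). So $\Pi_0$ is invertible, and $\det\Phi(\pi,\cdot)\not\equiv0$.

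3. Assume that $\det\Phi(\pi,\cdot)\not\equiv0$. By \eqref{deg} with $j=0$, the product $\Delta\det\Phi(\pi,\cdot)$ is a nonzero constant. By Cramer's rule and \eqref{deg} with $j=1$, the entries of $\Phi^{[1]}(\pi,\cdot)\Phi(\pi,\cdot)^{-1}$ are polynomials of degree at most one. So \eqref{findH} defines $H_1$ and $H$, and $V(\Phi)=0$.

Finally, $\det\mathcal W=1$ and $V(\Phi)=0$ give $\det V(\vv)\det\Phi(\pi,\rho)=\pm1$. By \eqref{estPhi},
\[
|\det V(\vv)|\ge C^{-1}|\rho|^me^{m\pi|\tau|},\qquad |\tau|\ge\beta .
\]
Letting $\re\la\to\pm\infty$ in \eqref{Vphi}, we see that $A_1$ and $A_2$ are invertible. Hence $\det(I\pm H_1)\ne0$.
\end{proof}

We have constructed $L\in\mathcal L_X$ such that $U(\Phi)=I$, $V(\Phi)=0$ and $\Phi(0,\rho)=M(\rho)$. The proof of Theorem~\ref{thm:char} is complete.

\section{The self-adjoint case}

\begin{thm}\label{thm:sa}
{\rm(i)} A pencil $L\in\mathcal L_X$ satisfies {\rm(II)} if and only if $M(\bar\rho)^\dagger=M(\rho)$.

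{\rm(ii)} Let $M$ be meromorphic and $M(\bar\rho)^\dagger=M(\rho)$. Suppose that, for some real $\nu$, all poles of $(\rho-\nu)M(\rho)$ are real and simple, with nonnegative residues. Then $M$ is the Weyl matrix of a pencil in $\mathcal L_X$ if and only if {\rm(A)} and {\rm(E)} hold.
\end{thm}

\begin{proof}
(i) By \eqref{transp} and complex conjugation, $M(\bar\rho)^\dagger$ is the Weyl matrix of the pencil with the coefficients $-Q_1^\dagger,\sigma^\dagger,-h_1^\dagger,-H_1^\dagger,H^\dagger$. It remains to use uniqueness.

(ii) We must derive (M) from (A) and (E). By \eqref{lapl}, $F(-t)^\dagger=-F(t)$. Then \eqref{jump} gives $h_1^\dagger=-h_1$, so $\kappa>0$. Put $F(0)=\frac12(F(+0)+F(-0))$.

Let $\mu=d\,\de_{\pm x}+k\,dt$ solve \eqref{homo}. The number $\iint d\mu(t)F(t-s)\,d\mu(s)^\dagger$ is purely imaginary. By \eqref{homo}, it equals
\[
(\mu\star F)(\mp x)\,d^\dagger=d\,\bigl(F(0)-F(\pm0)\bigr)d^\dagger=\pm d\kappa d^\dagger,
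\]
which is real. Hence $d=0$.

Let $\rho_j$ and $r_j\ge0$ be the poles and residues of $(\rho-\nu)M$. In the sense of distributions,
\[
\mathcal F:=(\partial_t-i\nu)F=-\sum_jr_je^{i\rho_jt}.
\]
For rows $\phi\in C_0^\infty(-x,x)$ it follows that
\[
\iint\phi(t)\mathcal F(t-s)\phi(s)^\dagger\,dt\,ds=-\sum_j\hat\phi(i\rho_j)\,r_j\,\hat\phi(i\rho_j)^\dagger .
\]
The left-hand side extends continuously to $L_2(-x,x)$ and vanishes at $k$, because $k\star F=0$ on $(-x,x)$. Letting $\phi\to k$ and using Fatou's lemma, we get $\hat k(i\rho_j)r_j=0$ for all $j$. So $\hat kM$ has at most one pole, a simple pole at $\nu$. If $d_0$ is its residue, then \eqref{defF} gives $(k\star F)(s)=id_0e^{i\nu s}$. Thus $d_0=0$, the row $\hat kM$ is entire, and $k=0$ by (E).
\end{proof}

\begin{remark}
Let (II) hold and $X=W_1^1$. For $Y=\Phi y$ with $y\in\mathbb C^m$, integration by parts gives
\[
\im(\rho\,y^\dagger My)=-\tau\bigl(\mathfrak l[Y]+|\rho|^2\|Y\|^2\bigr),
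\]
\[
\mathfrak l[Y]:=\|Y'\|^2-(Y,Q_0Y)+Y^\dagger(\pi)H_0Y(\pi)-Y^\dagger(0)h_0Y(0).
\]
So the sign condition in (ii) holds with $\nu=0$ whenever the form $\mathfrak l$ is nonnegative.

Under (II) alone, \eqref{mom} shows that $\al_n$ and $\Lambda_n\al_n$ are Hermitian and that $n\al_n>0$ for large $|n|$. Then $\Lambda_n$ is similar to a Hermitian matrix. This recovers the fact from \cite[Theorem 1]{B16} that the large poles are real and simple.
\end{remark}

\section{Stability and generic solvability}

Let $X=L_2$ and fix $N$. Denote by $\mathcal P_N$ the set of all tuples
\[
\mathbf p=(h_1,\om,B_1,T,B_2,\{\xi_n\},\{\eta_n\})
\]
allowed in (A), with the metric given by the matrix norms and the $l_2$-norms. Call $\mathbf p$ \emph{admissible} if \eqref{reprM} is a Weyl matrix. A small change of $\mathbf p$ may split infinitely many multiple poles.

\begin{thm}\label{thm:stab}
The admissible tuples form an open dense subset of $\mathcal P_N$. On this subset, $Q_1,\sigma\in L_2(0,\pi)$ and the matrices $H_1,H$ are locally Lipschitz functions of $\mathbf p$.
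\end{thm}

\begin{proof}
1. In Section 5, conditions (M) and (E) were used only to obtain three properties:
\begin{itemize}
\item equation \eqref{K} has only the zero solution for all $x$;
\item the matrices $u_j^S(x,\la_0)$ are invertible on $[0,\pi]$;
\item $\det\Phi(\pi,\cdot)\not\equiv0$.
\end{itemize}
Fix an admissible tuple, a corresponding $\la_0$, and two points $\rho_1\ne\rho_2$ with $|\im\rho_j|>\beta$. By \eqref{Fexp}, $f\in L_2$ is a locally Lipschitz function of $\mathbf p$. So are $J$, $c_j$ and $M(\rho_j)$. Hence the first property persists nearby, and $a,b\in L_2$ are locally Lipschitz by step 1 of the proof of Lemma~\ref{lem:krein}.

Solutions of a linear system depend on its coefficients in $L_1$ in a locally Lipschitz way. So the second property persists, and the formulas of Lemma~\ref{lem:eq} show that $Q_1,\sigma\in L_2$ are locally Lipschitz. The same then holds for $\Psi(\rho_j)$. Thus $\Phi(\pi,\rho_j)$ stays invertible, and \eqref{findH} at $\rho_1,\rho_2$ gives $H_1$ and $H$ as locally Lipschitz functions.

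2. To prove density, use \eqref{trace} to eliminate $\xi_N$. The remaining coordinates are restricted only by $\det(I\pm h_1)\ne0$. It suffices to approximate a tuple $\mathbf p(1)$ with finitely many nonzero $\xi_n,\eta_n$. Let $\mathbf p(0)$ be the tuple of the Weyl matrix $\rho^{-1}\cot\pi\rho\cdot I$, with $h_1=\om=\xi_n=\eta_n=0$. Join the two tuples by a complex line $\mathbf p(z)$ in the free coordinates. Here $z$ runs over a connected domain $\mathbb D$, the plane without finitely many points. By \eqref{Fexp}, the restrictions of $F$ to $(0,2\pi)$ and $(-2\pi,0)$ extend to holomorphic functions of $(t,z)\in\mathbb C\times\mathbb D$.

After rescaling $(-x,x)$ to $(-1,1)$, each operator in Remark~\ref{rem:fred} becomes a Fredholm family of index zero, holomorphic in $(x,z)$. Locally, it fails to be invertible exactly on the zero set of a holomorphic function $D(x,z)$. For every $x\in(0,\pi]$ it is invertible at $z=0$. So $D(x,\cdot)\not\equiv0$ by the analytic Fredholm theorem. Each zero of $D$ with $x\in(0,\pi]$ therefore lies in one of the sets
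\[
\{\partial_z^kD=0,\ \partial_z^{k+1}D\ne0\},\qquad k\ge0 .
\]
Each such set is locally the graph of a smooth function $z=z(x)$. Hence the values of $z$ at which (M) fails lie on countably many smooth curves, and (M) holds for almost all $z$.

For these $z$, Lemmas~\ref{lem:eq} and~\ref{lem:pade} give
\[
(P_-(\pi)c_1)^{-1}\Phi(\pi,\rho)=\hat\mu M+E_\mu,
\]
where $\mu=\de_\pi I+G(\pi)\de_{-\pi}+K(\pi,t)\,dt$ is the solution of \eqref{main} at $x=\pi$. Fix a nonreal $\rho$. By the analytic Fredholm theorem, the determinant of the right-hand side is meromorphic in $z\in\mathbb D$, and it is nonzero at $z=0$. So it is nonzero outside a discrete set. By Lemma~\ref{lem:BC}, $\mathbf p(z)$ is admissible for almost all $z$, and in particular for some $z$ arbitrarily close to $1$.
\end{proof}

\end{document}
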